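\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\newcommand{\eps}{\epsilon}
\newcommand{\sh}{\textsf{short}}
\newcommand{\lo}{\textsf{long}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{The Maximum Tolerable Error Rate of\\ Adaptive Interactive Coding is $0.299\ldots$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how much adversarial noise an interactive coding scheme can withstand when each party decides, round by round, whether to transmit or to listen. Ghaffari, Haeupler and Sudan [STOC'14] introduced this setting and tolerated every error rate below $2/7$. After the work of Efremenko, Kol and Saxena [STOC'20, STOC'21], the threshold for constant-rate schemes was known to lie between $7/24$ and $5/16$.

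\smallskip
We improve both bounds and determine the threshold to three decimal places. Every $n$-round protocol has a deterministic simulation, with $O(n)$ rounds and a constant size alphabet, that tolerates any fixed error rate below $90/301=0.29900\ldots$. No coding scheme tolerates a rate above $181/605=0.29917\ldots$, even if it is randomized and uses $2^{o(n)}$ rounds. In particular, general protocols are strictly harder to protect than the exchange of two messages, whose threshold is $5/16$.
\end{abstract}

\section{Introduction}

An interactive coding scheme turns a two-party protocol into one that survives the corruption of a constant fraction of its rounds. Schulman~\cite{Sch} gave the first such scheme with constant overhead. Braverman and Rao~\cite{BR} showed that the threshold for the error rate is $1/4$ when the order of speaking is fixed in advance.

Ghaffari, Haeupler and Sudan~\cite{GHS} let the parties choose adaptively when to speak. Their main theorem tolerates error rate $2/7-\eps$ with $O(n^2)$ rounds, and they showed that $1/3$ cannot be tolerated. Ghaffari and Haeupler~\cite{GH} reduced the number of rounds to $O(n)$, using the list decodable scheme of Braverman and Efremenko~\cite{BE}. Efremenko, Kol and Saxena raised the error rate to $7/24-\eps$~\cite{EKS20}. They then proved that $5/16$ is the exact threshold for the \emph{Exchange Problem}, in which each party has to learn the input of the other~\cite{EKS21}. The erratum to~\cite{GHS} records the interval $[7/24,5/16]$ for general protocols, and asks whether $5/16$ can be reached or a stronger impossibility result holds.

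We show that neither end of this interval is the answer. The threshold lies between $90/301$ and $181/605$. These numbers differ by less than $0.0002$, so the gap shrinks by a factor of more than $120$. We do not determine the exact value.

\paragraph{Organization}
Section~\ref{sec:setting} defines the setting. Section~\ref{sec:overview} states the results and explains the ideas behind them. Section~\ref{sec:scheme} gives the coding scheme over an idealized channel, and Section~\ref{sec:small} implements that channel over a constant size alphabet. Section~\ref{sec:imp} proves the impossibility result.

\section{The Adaptive Setting}\label{sec:setting}

We use the model of~\cite{GHS}. An \emph{adaptive protocol} has a fixed number $N$ of rounds and an alphabet $\Sigma$. In each round, each party either transmits a symbol or listens, depending on its input, its private coins (if any) and what it has received. The adversary sees these actions and then decides what is delivered.
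\begin{itemize}
\item If exactly one party transmits, the other receives its symbol, unless the adversary replaces it. A replacement counts as one \emph{error}.
\item If both transmit, nothing is delivered.
\item If both listen, the adversary chooses both received symbols at no cost.
\end{itemize}
At \emph{error rate} $\rho$ the adversary may make $\rho N$ errors.

As usual, the protocol $\Pi$ to be simulated is in canonical form: the parties take turns sending one bit for $n$ rounds, and a party's input specifies its next bit after each history. A string in $\{0,1\}^n$ is a \emph{transcript}. It is \emph{consistent} with an input if it contains the bits that this input prescribes. The correct transcript $\pi$ is the only one consistent with both inputs. A protocol \emph{robustly simulates} $\Pi$ for error rate $\rho$ if both parties output $\pi$, for all inputs and all adversaries of that rate. A randomized protocol may fail with a stated probability. A \emph{list decodable} simulation only requires each party to output a list that contains $\pi$.

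We use the following known results as black boxes.

\begin{theorem}\label{thm:list}
For every constant $\eta>0$ there are non-adaptive list decodable simulations of $\Pi$ for error rate $1/2-\eta$, with constant alphabet size and constant list size, of each of the following kinds:
\begin{enumerate}
\item[(a)] deterministic, with $O(n)$ rounds \textup{\cite{BE}};
\item[(b)] deterministic and polynomial time, with $O(n^2)$ rounds \textup{\cite[Theorem 3.4]{GHS}};
\item[(c)] randomized and polynomial time, with $O(n)$ rounds and failure probability $2^{-\Omega(n)}$ \textup{\cite[Theorem 1.2(C)]{GH}}.
\end{enumerate}
\end{theorem}

\section{Overview}\label{sec:overview}

\subsection{Results}

\begin{theorem}\label{thm:pos}
For every constant $\eps>0$, every $n$-round protocol is robustly simulated for error rate $90/301-\eps$ by a deterministic adaptive protocol with $O(n)$ rounds and a constant size alphabet. The same error rate is achievable in polynomial time, either deterministically with $O(n^2)$ rounds, or with $O(n)$ rounds and failure probability $2^{-\Omega(n)}$.
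\end{theorem}

\begin{theorem}\label{thm:neg}
For every $m\ge6$ there is a protocol $\Pi_m$ with $n=2m+64$ rounds for which the following holds. Every deterministic or randomized adaptive simulation of $\Pi_m$ with $N\log_2(2|\Sigma|+1)\le 2^m$ fails with probability at least $1/1080$, on some inputs and against some adversary that makes at most $\lceil 181N/605\rceil$ errors.
\end{theorem}

Over a constant size alphabet, the number of rounds needed for $\Pi_m$ tends to infinity with $m$, so the rounding in Theorem~\ref{thm:neg} is immaterial.

\begin{corollary}
The supremum of the error rates tolerated by adaptive coding schemes with a constant size alphabet and $O(n)$ rounds lies in $[90/301,\,181/605]$. The same holds if $2^{o(n)}$ rounds and failure probability $o(1)$ are allowed.
\end{corollary}

\begin{table}[h]
\centering
\begin{tabular}{l|c|c|}
 & tolerable below & not tolerable above\\ \hline
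Ghaffari, Haeupler, Sudan~\cite{GHS} & $2/7\approx0.28571$ & $1/3\approx0.33333$\\ \hline
Efremenko, Kol, Saxena~\cite{EKS20,EKS21} & $7/24\approx0.29167$ & $5/16=0.31250$\\ \hline
This paper & $90/301\approx0.29900$ & $181/605\approx0.29917$\\ \hline
\end{tabular}
\caption{Error rates for the adaptive simulation of general protocols.}
\end{table}

Some bound on the communication is necessary in Theorem~\ref{thm:neg}. Without one, the parties could exchange their whole inputs and tolerate $5/16-\eps$~\cite{EKS21}. The threshold therefore depends on the resources allowed, contrary to the Invariability Hypothesis of~\cite{GHS}.

\subsection{Ideas and Techniques}

\paragraph{Why General Protocols are Harder than Exchange}
Let $E$ be the adversary's budget and write $N=3E+\tau$. Run a scheme without errors until one party, say Alice, has listened for $E$ rounds. Suppose that Bob has then listened for $E-d$ rounds. The adversary wins unless $d>E-2\tau$. For $d=0$ this is the barrier at $2/7$, so a better scheme has to be unbalanced.

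For general protocols, imbalance has a price. With $E-d$ errors the adversary can make Bob spend this whole period with a fake Alice. His input is too long to send, so nothing he has said answers the questions of the real Alice. We show that the parties now need more than $E+2d$ further rounds, which leaves only $\sigma=\tau-d$ rounds to spare. Moreover, $\sigma$ cannot be small. Bob can afford to speak only if he learns that Alice needs him to, and telling him so takes time. Lemma~\ref{lem:end} quantifies this.

\paragraph{How the Coding Scheme Works}
Our scheme is shaped by these constraints. For a large constant $K$ it has $E=90K$, $\tau=31K$, $d=28K$ and $\sigma=3K$. While Alice is unsure of the transcript she flags her messages, and Bob reads a flag as a request to speak. He pays for each answer by \emph{erasing} the request. An erased message counts against every transcript, so it shortens the time for which he must listen. If the request was forged, erasing it does no harm. If it was genuine, the adversary has spent errors on keeping Alice unsure, and these cover the erasure.

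The adversary may also suppress requests. Bob then speaks unasked from a reserve of size $3K$, and once it is empty both parties may listen at the same time. Alice therefore repeats each request several times, less and less often as the adversary's budget runs down. The numbers are chosen so that suppressing $6K$ requests, at any time, exhausts the budget.

\paragraph{Relation to Earlier Techniques}
Voting, the rule that a party who is sure only transmits, and attacks by simulated personalities come from~\cite{GHS}. Repeating a list decodable scheme while sending the accumulated lists in an error correcting code comes from~\cite{GH}. Passing $2/7$ by an unbalanced schedule in which errors are reported back goes back to Gelles's observation in the erratum to~\cite{GHS}, and to~\cite{EKS20,EKS21}. Lemma~\ref{lem:end} generalizes the $5/16$ bound of~\cite{EKS21}, which follows from its case $j=2$. That limited communication can lower the tolerable noise was shown in~\cite{BE}, for non-adaptive schemes with a separate budget in each direction.

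\section{An Adaptive Coding Scheme for an Idealized Channel}\label{sec:scheme}

\subsection{The Slot Channel}

Time is divided into \emph{slots}. In each slot a party either transmits a message or listens. A listener receives nonnegative \emph{weights} on messages, with sum $1$.

If the other party transmits, the adversary pays an \emph{error} $e\in[0,1]$. Weight $1-e$, called \emph{genuine}, lies on the message that was sent, and the adversary places the rest. If both parties listen, the slot is \emph{idle} and the adversary places all weight for free. Weight that is not genuine is \emph{forged}.

Each party has a \emph{list} of transcripts consistent with its own input. The lists start empty and grow only in \emph{joint steps}. A joint step consists of two slots, one in each direction, whose messages are fixed at its start. At its end the adversary adds a bounded number of consistent transcripts to each list. If the two errors sum to less than $1$, then $\pi$ must be added to both lists. Otherwise we call the step \emph{blocked}.

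\begin{theorem}\label{thm:slot}
There is an absolute constant $C$ with the following property. For every multiple $K\ge C$ of $114$, the scheme below uses $301K$ slots, and both parties output $\pi$ whenever the total error is at most $90K-C$.
\end{theorem}

\subsection{The Coding Scheme}

\paragraph{Schedule}
Each slot is assigned to Alice (an \emph{A-slot}) or to Bob (a \emph{B-slot}). The slots are grouped into \emph{steps}, and the steps into four phases.
\begin{enumerate}
\item Phase 1 has $62K$ joint steps.
\item Phase 2 has $28K$ steps, each a single B-slot.
\item Phase 3 has $28K$ joint steps.
\item The steps of Phase 4 are called \emph{cycles}. Cycle $i$ has $a_i$ A-slots followed by $6$ B-slots, where $a_i$ takes the following values in order:
\[
\begin{array}{l|cccccc}
a_i&25&19&13&7&6&0\\ \hline
\text{number of cycles}&K&K&K&K&K/6&K/2
\end{array}
\]
\end{enumerate}
Phase 4 has $65K$ A-slots and $28K$ B-slots, so there are $301K$ slots in all. The \emph{cutoff} is the end of cycle $K+6K/19$. Up to the cutoff, Phase 4 has exactly $31K$ A-slots and fewer than $8K$ B-slots. In Phases 1 to 3, each party always transmits in its own slots and listens in the others.

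\paragraph{Messages and Votes}
A message consists of the sender's current list and, for Alice, possibly a flag. A received message is a \emph{vote} for $o$ if $o$ is the only entry of its list that is consistent with the receiver's input. If there is no such unique entry, the message is \emph{blank}. Votes and blanks are counted by weight. Genuine weight is thus a vote for $\pi$ if the sender's list contains $\pi$, and is blank otherwise.

\paragraph{Deciding}
Each party gives every transcript a \emph{penalty}, defined below. At the end of Phase 2 and of each later step, an undecided party checks whether at most one transcript has penalty less than $90K$. If so, it \emph{decides}: it fixes that transcript as its output, or an arbitrary one if there is none. A decided party transmits its list, without a flag, in every remaining slot of Phase 4.

\paragraph{Alice's Side}
Let $v(o)$ be the votes for $o$ in Phase 1, let $V=\sum_o v(o)$, and let $z$ be the blank weight in Phase 2. Alice's penalty is
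\[
P_A(o)=(\text{slots in which she has listened})-(\text{votes for $o$ after Phase 1})-\max\{v(o),z\}.
\]
The maximum allows for the possibility that Bob's list does not yet contain $\pi$ in Phase 2.

Her \emph{mode} is \sh{} if $V\ge28K$ and \lo{} otherwise. In Phases 3 and 4, while undecided, she attaches her mode to each message as a flag. In Phase 4, while undecided, she transmits in A-slots and listens in B-slots, with one exception: in mode \sh{} she only listens after the cutoff.

\paragraph{Bob's Side}
While undecided, Bob keeps three accounts: \emph{savings} and a \emph{pool}, both initially $0$, and a \emph{reserve}, initially $3K$. Let $G$ be the total ever deposited in savings. Let $\kappa$ be the number of steps of Phase 3 completed before the current step.

Bob goes through the weight of each slot in a fixed order, splitting it where needed. He \emph{erases} some votes, which means that he treats them as blanks with the same flag, and he \emph{keeps} the others.
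\begin{itemize}
\item In Phases 3 and 4 he erases votes flagged \sh{} as long as $G<\kappa$.
\item In Phase 4 he erases votes flagged \lo{} as long as the pool holds less than $6$.
\item Blanks of Phase 1 go to savings. Later blanks, including erased votes, go to savings if flagged \sh{} and to the pool if flagged \lo.
\end{itemize}
His penalty is
\[
P_B(o)=(\text{slots in which he has listened})-(\text{kept votes for }o).
\]
In Phase 4 he follows Algorithm~\ref{alg:bob}.

\begin{algorithm}[h]
\caption{Cycle $i$ at Bob's Side, While He is Undecided}\label{alg:bob}
\begin{algorithmic}[1]
\small
\If{the cutoff has passed and savings $\ge a_i+6$}
 \State Pay $a_i+6$ from savings and transmit in the whole cycle \Comment{a \emph{solo} cycle}
\Else
 \State Listen in the $a_i$ A-slots \Comment{a \emph{regular} cycle}
 \State $s_i\gets 6-\min\{6,\text{pool}\}$ \Comment{the \emph{shortfall}}
 \State Move $6-s_i$ from the pool to the reserve
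 \If{reserve $\ge6$}
  \State Pay $6$ from the reserve and transmit in the B-slots
 \ElsIf{savings $\ge6$}
  \State Pay $6$ from savings and transmit in the B-slots
 \Else
  \State Listen in the B-slots
 \EndIf
\EndIf
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

Assume that the total error is at most $90K-C$. We write $X\lesssim Y$ for $X\le Y+O(1)$, where the constant depends on neither $K$ nor $C$. We choose $C$ larger than all such constants. A step has at most $31$ slots, so each quantity below changes by $O(1)$ during a step of Phase 3 or 4.

The following quantities are counted up to the moment under consideration.
\begin{itemize}
\item $e_A^i$ is the error in Phase $i$ on messages to Alice, and $e_B^i$ that on messages to Bob. Their sums over the phases are $e_A$ and $e_B$.
\item $h_A$ and $h_B$ are the genuine weights received by Alice and by Bob.
\item $D$ is the number of idle slots.
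\item $\gamma$ is the genuine weight that arrived blank at Bob or that he erased.
\end{itemize}

\begin{lemma}\label{lem:decide}
Both parties decide by the end of the last step.
\end{lemma}
\begin{proof}
Consider a party that is undecided when the last step begins, and let $o\ne o'$. It suffices to show that their final penalties sum to at least $180K$.

Suppose Alice has listened in $t$ slots after Phase 2. The votes of Phase 2 total $28K-z$, and $\max\{v(o),z\}+\max\{v(o'),z\}\le z+\max\{V,z\}$. Hence
\begin{equation}\label{eq:pair}
P_A(o)+P_A(o')\ \ge\ 152K+t-\max\{V,z\}.
\end{equation}
In mode \sh{} the maximum is at most $62K$ and finally $t=90K$. In mode \lo{} it is at most $28K$ and finally $t=56K$. Both cases give $180K$.

Let $g$ be Bob's total blank weight, including erased votes. He transmits in $118K$ slots of Phases 1 to 3 and in at most $3K+g$ slots of Phase 4. So he listens in at least $180K-g$ slots. Each unit of weight adds at least $1$ to $P_B(o)+P_B(o')$, and each blank unit adds $2$.
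\end{proof}

It remains to show that the penalty of $\pi$ stays below $90K$.

\begin{lemma}\label{lem:basic}
Both lists contain $\pi$ before Phase 4. For $i\in\{1,3\}$, the genuine weight that arrives blank at Bob in Phase $i$ is at most $e_A^i+1$. Whenever a party checks its penalties, the corresponding one of the following bounds holds:
\begin{equation}\label{eq:true}
P_A(\pi)\lesssim e_A+e_B^1+e_B^3+D,\qquad P_B(\pi)\le e_B+\gamma+D.
\end{equation}
\end{lemma}
\begin{proof}
There are $90K$ joint steps, so one of them is not blocked. After the first such step both lists contain $\pi$, and no genuine weight arrives blank. In a blocked step, the genuine weight in one direction is at most the error in the other. This gives the bound for Bob, and likewise the bound $e_B^i+1$ on Alice's genuine blanks in Phase $i\in\{1,3\}$.

Bob's forged weight is $e_B+D$, which gives the bound on $P_B(\pi)$. Alice's forged weight is $e_A+D$. If some step of Phase 1 is not blocked, then all her genuine blanks lie in Phase 1, and $P_A(\pi)$ is at most her forged weight plus these blanks.

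Otherwise $e_A^1+e_B^1\ge62K$. Using $\max\{v(\pi),z\}\ge z$, Phases 1 and 2 contribute to $P_A(\pi)$ at most $62K$ plus the wrong votes of Phase 2. This is at most $e_A^1+e_B^1+e_A^2$. Later slots contribute only forged weight and the genuine blanks of Phase 3.
\end{proof}

Call a step of Phase 3 or 4 \emph{open} if both parties are undecided when it begins. Throughout an open step, each party has a transcript $o\neq\pi$ with penalty $\lesssim90K$. Call a step \emph{critical} if it contains an idle slot or Bob erases a genuine vote in it. Every critical step is open. The next two lemmas show that, at the end of every critical step,
\begin{equation}\label{eq:goal}
D\lesssim e_B^4\qquad\text{and}\qquad \gamma+D\lesssim e_A.
\end{equation}

\begin{lemma}\label{lem:short}
If Alice's mode is \sh, then \eqref{eq:goal} holds at the end of every critical step.
\end{lemma}
\begin{proof}
We first prove two estimates that hold in every open step:
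\begin{equation}\label{eq:short}
e_A\gtrsim(\text{slots in which Bob has transmitted})-90K,\qquad h_B\lesssim62K+G.
\end{equation}

For the first, we claim that $h_A\le P_A(o)$ for every $o\ne\pi$. If $v(o)\ge z$, this holds because all votes for $o$ are forged. If $v(o)<z$, then Phases 1 and 2 contribute to $P_A(o)$ exactly $62K$ plus the Phase 2 votes for other transcripts. If Bob's list contains $\pi$ in Phase 2, this covers the genuine weight of both phases. If it does not, all of Alice's Phase 1 votes were forged, so that genuine weight is at most $90K-V\le62K$. Later genuine weight always adds to $P_A(o)$, and the claim follows. Thus $h_A\lesssim90K$. So far Alice has listened whenever Bob transmitted, which gives the first estimate.

For the second, note that $h_B\le P_B(o)$ for $o\neq\pi$, so $h_B\lesssim90K$. After Phase 1, all genuine weight so far was flagged \sh, so it was either kept as a vote or deposited in savings. If none was kept, then $h_B\le62K+G$. Otherwise consider the last step in which some was kept. At its end $G\ge\kappa$. Also $h_B\lesssim62K+\kappa$ then: in Phase 3 by counting slots, and in Phase 4 because $\kappa=28K$. Afterwards $h_B-G$ does not increase. This proves \eqref{eq:short}.

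\smallskip\noindent\emph{No step after the cutoff is critical.}
A solo cycle is not critical. Suppose that an open cycle after the cutoff is regular. At its start the savings hold less than $31$, so Bob has spent $\gtrsim G$ from them. He also spent $3K$ from the reserve in the first $K/2$ cycles. He has therefore transmitted in $\gtrsim121K+G$ slots, and \eqref{eq:short} gives $e_A\gtrsim31K+G$. Alice has transmitted in $121K$ slots, and Bob listened in all of them. So $e_B=121K-h_B\gtrsim59K-G$. The total error is then $\gtrsim90K$, a contradiction.

\smallskip\noindent\emph{Critical steps up to the cutoff.}
Here $\gamma\le G$, and \eqref{eq:short} gives $e_A\gtrsim\kappa$. If $D=0$, then Bob erased a genuine vote in this step. So $G\lesssim\kappa$, and \eqref{eq:goal} follows.

If $D>0$, consider the last cycle so far that had idle slots. Suppose that it ended after $a$ A-slots and $b$ B-slots of Phase 4, and let $G_0$ be the value of $G$ then. We have $b\le a$ and $b<8K$. The savings then held $O(1)$. Of the $b$ B-slots, at least $3K$ were paid from the reserve and $D$ were idle. Hence
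\[
G_0\lesssim b-3K-D.
\]
In particular $G_0<28K$, so all of Bob's genuine weight in Phase 4 up to then went to savings. This gives $e_B^4\ge a-G_0\gtrsim D$. Since then he has received genuine weight at most $31K-a$. Therefore
\[
\gamma+D\le G_0+31K-a+D\lesssim28K=\kappa\lesssim e_A.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:long}
If Alice's mode is \lo, then \eqref{eq:goal} holds at the end of every critical step.
\end{lemma}
\begin{proof}
Critical steps now occur only in Phase 4. Consider the end of an open cycle. Let $b$ be the number of B-slots of Phase 4 so far, and let $Q$ be the sum of the shortfalls of the regular cycles so far. Alice has transmitted in all A-slots and listened in all B-slots. So Bob has transmitted in $b-D$ of these $b$ slots.

\smallskip\noindent\emph{The cost of keeping Alice undecided.}
Take $o\ne\pi$ with $P_A(o)\lesssim90K$. Alice has listened in $118K+b$ slots, and $\max\{v(o),z\}\le28K$. So the votes for $o$ after Phase 1 total $\gtrsim b$. They are all forged, and thus
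\begin{equation}\label{eq:L1}
e_A^2+e_A^3+e_A^4\gtrsim b-D.
\end{equation}
By \eqref{eq:pair} with $t=28K+b$ we also have $P_A(\pi)\gtrsim62K+b$. With \eqref{eq:true} this gives
\begin{equation}\label{eq:L2}
e_A+e_B^1+e_B^3\gtrsim62K+b-D.
\end{equation}

\smallskip\noindent\emph{The cost of a shortfall.}
If $s_i>0$, the pool stayed below $6$ during the A-slots of cycle $i$. All their genuine weight then entered the pool, so this weight is at most $6-s_i$. For $a_i\ge6$ the error in these slots is at least $a_i-6+s_i\ge a_is_i/6$. The bound $a_is_i/6$ is trivial for $a_i=0$ or $s_i=0$. Summing over regular cycles,
\begin{equation}\label{eq:L3}
e_B^4\ge\sum_i a_is_i/6.
\end{equation}

\smallskip\noindent\emph{Idle slots need shortfalls.}
Suppose that the $c$-th regular cycle has idle slots. By its end the reserve has received $3K+6c-Q$ in total, and it holds less than $6$. So it has paid for more than $3K+6c-Q-6$ of the $6c$ B-slots of regular cycles, and only the others can be idle. As $Q$ never decreases, at the end of every open cycle
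\begin{equation}\label{eq:L4}
D\lesssim\max\{0,\,Q-3K\}.
\end{equation}

\smallskip\noindent\emph{The total shortfall stays below $6K$.}
Suppose not, and consider the first open cycle that ends with $Q\ge6K$. Then $b\ge6K$, and $D\lesssim3K$ by \eqref{eq:L4}. Define $\mu(u)=a_i/6$ for $6(i-1)<u\le6i$. Since $\mu$ is nonincreasing and each $s_i\le6$, the sum in \eqref{eq:L3} is smallest when the shortfall comes as late as possible. So it is at least $\int_{b-6K}^b\mu$. Adding \eqref{eq:L2},
\[
e_A+e_B\gtrsim59K+F(b),\qquad\text{where}\quad F(b)=b+\int_{b-6K}^b\mu(u)\,du.
\]
We have $F(6K)=31K$. The slope of $F$ is $1+\mu(b)-\mu(b-6K)$. It equals $0$ on $(6K,24K)$, $5/6$ on $(24K,25K)$, and $-1/6$ on $(25K,28K)$. Hence $F\ge31K$ on $[6K,28K]$. The total error is then $\gtrsim90K$, a contradiction.

\smallskip\noindent\emph{Conclusion.}
The cycles with $a_i=0$ contribute at most $3K$ to $Q$, and all others have $a_i\ge6$. So \eqref{eq:L3} gives $Q-3K\le e_B^4$, and \eqref{eq:L4} gives $D\lesssim e_B^4$.

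At the end of a critical cycle the pool holds $O(1)$. Indeed, if a genuine vote was erased, the pool was below $6$ during the cycle. If there was an idle slot, less than $6$ was moved to the reserve, so the pool was emptied. In total, at most $b-Q$ has been moved out of the pool. All weight counted in $\gamma$ after Phase 1 entered the pool, so Lemma~\ref{lem:basic} gives $\gamma\lesssim e_A^1+b-Q$. Since $Q<6K$, \eqref{eq:L4} gives $2D\lesssim Q$. With \eqref{eq:L1} we obtain
\[
\gamma+D\lesssim e_A^1+b-Q+D\lesssim e_A^1+b-D\lesssim e_A.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slot}]
We claim that \eqref{eq:goal} holds at the end of every step. Before the first critical step, $D=0$, and $\gamma\lesssim e_A$ by Lemma~\ref{lem:basic}. From the first critical step on, Alice's list contains $\pi$. So $\gamma$ and $D$ then change only in critical steps, where Lemmas~\ref{lem:short} and~\ref{lem:long} apply. This proves the claim.

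By \eqref{eq:true} and \eqref{eq:goal}, at every check the penalty of $\pi$ is $\lesssim e_A+e_B\le90K-C$. For $C$ large enough it is thus less than $90K$. Both parties decide by Lemma~\ref{lem:decide}, and they can only decide on $\pi$.
\end{proof}

\section{Coding Schemes with Small Alphabet and $O(n)$ Rounds}\label{sec:small}

We now implement each slot by a block of rounds. The resulting error of a slot exceeds the fraction of corrupted rounds in its block by only a small constant.

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Fix $\eta\le\min\{\eps,1\}/4$ with $1/\eta$ an integer. Fix $K$ as in Theorem~\ref{thm:slot} with $150\eps K\ge C$. By padding $\Pi$, we may assume that $n$ is large.

Let $\Lambda$ be a scheme from Theorem~\ref{thm:list}. Each party transmits in at least a $1/2-\eta$ fraction of its rounds, since otherwise the adversary could overwrite everything that party sends. After adding dummy rounds we may therefore assume that each party transmits exactly $M=\Omega(n)$ times, and that $\Lambda$ tolerates error rate $1/2-2\eta$.

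The lists of Section~\ref{sec:scheme} will have constant size, so a message has $O(n)$ bits. We encode messages with a code of length $M$ over a constant size alphabet. We require relative distance $1-\eta^3$, and polynomial time encoding and list decoding from agreement $\eta$. Such codes are standard: pair a code of large distance~\cite{ABNNR} with a list decodable code~\cite{GI} symbol by symbol, and group symbols to reach length $M$.

\smallskip\noindent\emph{Slots.}
A slot takes $M$ rounds, in which a transmitting party sends its codeword. A listener finds all codewords that agree with the received word in at least an $\eta$ fraction of the positions. There are fewer than $2/\eta$ of them. Otherwise, by inclusion-exclusion, $2/\eta$ of them would cover a fraction at least $2-\frac12(2/\eta)^2\eta^3>1$ of the positions. By the same estimate, their agreement fractions sum to at most $1+2\eta$.

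The listener gives each of these messages its agreement fraction divided by $1+2\eta$, and puts the remaining weight on the empty list. If a $\delta$ fraction of the block was corrupted, the message sent gets weight at least $1-\delta-2\eta$. This is a slot with error $\min\{1,\delta+2\eta\}$.

\smallskip\noindent\emph{Joint steps.}
A joint step takes $2M$ rounds, in which the parties run $\Lambda$ afresh. With each symbol of $\Lambda$, the sender also sends the next symbol of its codeword. Each party then adds to its list those outputs of $\Lambda$ that are consistent with its input. If the two slot errors sum to less than $1$, then less than a $1/2-2\eta$ fraction of the $2M$ rounds was corrupted. So $\pi$ enters both lists.

\smallskip
The protocol has $301KM$ rounds. At error rate $90/301-\eps$, the total slot error is at most
\[
90K-301\eps K+602\eta K\le90K-C,
\]
so Theorem~\ref{thm:slot} applies. Only constantly many transcripts receive votes, and all others have the same penalty. Hence everything apart from $\Lambda$ runs in polynomial time. The three parts of Theorem~\ref{thm:list} give the three claims. For part (c) we take a union bound over the $90K$ runs of $\Lambda$.
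\end{proof}

\section{Impossibility of Tolerating Error Rates Above $181/605$}\label{sec:imp}

In the protocol $\Pi_m$, Alice holds an index $x\in\{0,1\}^m$ and a table $f:\{0,1\}^m\to\{0,1\}^{32}$. Bob holds an index $y$ and a table $g$ of the same kind. Taking turns bit by bit, they first exchange $x$ and $y$, and then $f(y)$ and $g(x)$.

Fix a simulation as in Theorem~\ref{thm:neg}. Put $E=\lceil181N/605\rceil$ and $\tau=N-3E$, so that
\begin{equation}\label{eq:tau}
181\tau\le62E.
\end{equation}

\subsection{Personalities and Wirings}

A \emph{personality} is a copy of Alice or of Bob with its own input and coins. Its \emph{view} is the sequence of its actions and received symbols. We run several personalities side by side. We say that $X$ \emph{hears} $Y$ in a round if $X$, when listening, is given the symbol that $Y$ transmits, or a default symbol if $Y$ listens too. A \emph{wiring} is a rule that says who hears whom, depending only on the views so far and the current actions.

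Any Alice and any Bob together form an execution of the simulation. The \emph{cost} of the pair is the number of errors in this execution, and its \emph{budget} is $E$ minus its cost. The cost can grow only in a round in which one member transmits and the other listens without hearing it.

A \emph{position} consists of a main pair $A,B$ and two \emph{rivals}, an Alice $A'$ and a Bob $B'$. As long as a position is played, $A'$ hears $B$ and $B'$ hears $A$. The position has \emph{type} $(p,q,r)$, for integers $p,q,r\ge0$, if the budgets of $(A,B')$, $(A',B)$ and $(A,B)$ are at least $p$, $q$ and $r$, respectively. A wiring \emph{wins} the position if, after round $N$, the pair $(A,B)$ and at least one of $(A,B')$ and $(A',B)$ have cost at most $E$. We write $R$ for the number of remaining rounds.

In the \emph{conversation} from a position of type $(p,q,r)$, the parties $A$ and $B$ hear each other, except that when both listen, $A$ hears $B'$ and $B$ hears $A'$. Call a round a \emph{$B\to A$ round} if $B$ transmits and $A$ listens, and define $A\to B$ rounds likewise. The conversation costs $(A,B)$ nothing. Only $B\to A$ rounds cost $(A,B')$, and only $A\to B$ rounds cost $(A',B)$. It stops as soon as there have been $p$ rounds of the first kind or $q$ of the second. If the protocol ends earlier, the position is won.

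\begin{lemma}\label{lem:easy}
In each of the following cases there is a wiring that wins for all inputs and coins.
\begin{enumerate}
\item[(a)] The pairs $(A',B)$ and $(A,B)$ have budgets at least $q\ge0$ and $r\ge0$, and $R\le q+r$.
\item[(b)] The position has type $(p,q,r)$, and $R\le p+q+r$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), let $A$ hear $B$. Let $B$ hear $A'$ for $r$ rounds and $A$ afterwards.

For (b), run the conversation. By symmetry, assume that it stops after $p$ rounds $B\to A$ and $h\le q$ rounds $A\to B$. At most $(q-h)+r$ rounds remain, so (a) applies.
\end{proof}

The next lemma shows that a few spare rounds beyond this bound do not save the parties.

\begin{lemma}\label{lem:end}
Let $j\ge1$ and $\sigma$ be integers. Consider a position of type $(0,q,r)$ with
\[
R\le q+r+\sigma,\qquad r\ge2j\sigma,\qquad q+(j^2+1)\sigma\le jr.
\]
There are at most $3j$ wirings such that, for all inputs and coins, one of them wins.
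\end{lemma}
\begin{proof}
If $\sigma\le0$, use Lemma~\ref{lem:easy}(a). For $\sigma>0$ we use induction on $j$.

While $A$ hears $B'$, these two hear only each other. So the actions of $A$ form a sequence $\alpha$ that does not depend on the rest of the wiring. Similarly, while $B$ hears $A'$, his actions form a fixed sequence $\beta$. Let $T$ be the first time at which $\beta$ has transmitted $\sigma$ times or listened $r$ times. Consider three wirings.
\begin{enumerate}
\item \emph{$A$ hears $B'$ and $B$ hears $A$.} This wins if $\alpha$ listens at most $r$ times. So if it fails, $\alpha$ transmits fewer than $q+\sigma$ times in all.

\item \emph{$A$ hears $B$ and $B$ hears $A'$ until $T$; then use Lemma~\ref{lem:easy}(a) if it applies.} This wins if the protocol ends before $T$. Suppose that at $T$ the sequence $\beta$ has transmitted $\sigma$ times and listened $\ell\le r$ times. The budgets of $(A',B)$ and $(A,B)$ are at least $q$ and $r-\ell$, and at most $q+r-\ell$ rounds remain, so the wiring wins. Thus if it fails, then at $T$ the sequence $\beta$ has listened $r$ times and transmitted $k<\sigma$ times.

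\item \emph{$A$ hears $B'$ and $B$ hears $A'$ until $T$; then use Lemma~\ref{lem:easy}(a) if it applies.} Assume that the second wiring fails, and that $\alpha$ transmits at most $r-\sigma$ times in the $r+k$ rounds up to $T$. The budgets of $(A',B)$ and $(A,B)$ are then at least $q$ and $r-k-(r-\sigma)=\sigma-k$. At most $q+\sigma-k$ rounds remain, so the wiring wins.
\end{enumerate}
Suppose that all three fail. Then $\alpha$ transmits more than $r-\sigma$ times within its first $r+\sigma$ rounds, and fewer than $q+\sigma$ times in all. Hence $r<q+2\sigma$. For $j=1$ this contradicts the hypothesis.

For $j\ge2$ the remaining wirings start as follows. Let $A$ hear $B'$. Let $B$ hear $A$ when she transmits, and $A'$ otherwise. Stop when $A$ has transmitted $u=\min\{q,r-\sigma\}$ times. Since the first three wirings fail, she has by then listened $\ell\le2\sigma$ times. Only her transmitting rounds cost $(A',B)$, only her listening rounds cost $(A,B)$, and no round costs $(A,B')$. So the new position has type $(0,q',r')$ with $q'=q-u$ and $r'=r-\ell\ge2(j-1)\sigma$. At most $q'+r'+\sigma$ rounds remain.

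If $u=r-\sigma$, then
\[
q'+\big((j-1)^2+1\big)\sigma=q+(j^2+1)\sigma-r-2(j-1)\sigma\le(j-1)(r-2\sigma)\le(j-1)r'.
\]
If $u=q$, then $q'=0$ and $\big((j-1)^2+1\big)\sigma\le2(j-1)^2\sigma\le(j-1)r'$. In both cases we continue with the at most $3(j-1)$ wirings given by induction.
\end{proof}

\subsection{The Attack}

We start with independent personalities $A_1,\dots,A_4$ and $B_1,\dots,B_4$, with uniformly random inputs. The attack also creates \emph{twins}. A twin of $B_1$ inherits his current view. Its input and coins are drawn afresh, conditioned on producing the actions in this view when given the symbols received in it. At its creation, a twin has the same cost as $B_1$ with every Alice. Twins of $A_1$ are defined in the same way.

If the protocol ends during one of the conversations below, the current position is won. We therefore assume that it does not.

\paragraph{Stage 1}
Run the conversation of $A_1,B_1$ with rivals $A_2,B_2$ and type $(E,E,E)$. Meanwhile $A_3,A_4$ hear $B_1$, and $B_3,B_4$ hear $A_1$. We describe the case in which it stops after $E$ rounds $B_1\to A_1$. In the other case, exchange the roles of Alice and Bob in everything that follows.

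Let $B_1$ have listened in $E-d$ rounds, where $d\le E$ may be negative. Then $R\le E+\tau+d$, and the position has type $(0,\max\{d,0\},E)$. By \eqref{eq:tau}, $E>2\tau$. So if $d\le E-2\tau$, we finish by Lemma~\ref{lem:end} with $j=1$ and $\sigma=\tau$.

Otherwise $d>E-2\tau>0$. Put $\sigma=\tau-d$. From \eqref{eq:tau} we get $11d>11E-22\tau\ge10\tau$ and $32d>32E-64\tau\ge E+53\tau/2$. These inequalities give
\begin{equation}\label{eq:d}
d\ge10\sigma\qquad\text{and}\qquad (E-d+\tau/2)+26\sigma\le5d.
\end{equation}

\paragraph{Stage 2}
Create a twin $B^*$ of $B_1$. The pair $(A_1,B_1)$ has cost $0$, and $(A_3,B_1)$ has cost at most $E-d$. So the main pair $A_3,B_1$ with rivals $A_1,B^*$ is a position of type $(d,E,d)$, and $R\le E+2d+\sigma$. Run its conversation, while $A_4$ continues to hear $B_1$.

Suppose that it stops after $E$ rounds $A_3\to B_1$. With Alice and Bob exchanged, the position then has type $(0,q,d)$ for some $q\le d$ with $R\le q+d+\sigma$. Since $d\ge10\sigma$, we have $q+26\sigma\le5d$. We finish by Lemma~\ref{lem:end} with $j=5$.

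Otherwise it stops after $d$ rounds $B_1\to A_3$. Let $B_1$ have listened in $k$ rounds of this stage, and put $q=\max\{E-k,0\}$. The position has type $(0,q,d)$, and
\[
R\le E+\tau-k\le q+\tau=q+d+\sigma.
\]
If $k\ge d-\tau/2$, then $q\le E-d+\tau/2$. By \eqref{eq:d} we again finish by Lemma~\ref{lem:end} with $j=5$.

\paragraph{Stage 3}
The remaining case is $k<d-\tau/2$. Create another twin $B^{**}$ of $B_1$. So far $A_4$ has always heard $B_1$, who has listened in $E-d+k$ rounds. So the main pair $A_4,B_1$ with rivals $A_1,B^{**}$ is a position of type $(d-k,q,d-k)$. Since $R\le q+\tau<q+2(d-k)$, we finish by Lemma~\ref{lem:easy}(b).

\medskip
All case distinctions above depend only on the views so far. We have thus defined at most $15$ wirings, which agree until a lemma is invoked to finish. For every outcome of the random choices, one of them wins the last position reached.

\subsection{From Winning to Failure}

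\begin{lemma}\label{lem:differ}
With probability at least $1/2$, in the last position reached, the transcript of $\Pi_m$ on the inputs of $(A,B)$ differs both from that of $(A',B)$ and from that of $(A,B')$.
\end{lemma}
\begin{proof}
Except with probability at most $12\cdot2^{-m}\le3/16$, the four original Alices have distinct indices, and so do the four original Bobs. This handles every rival that is not a twin.

Consider the twin $B^*$. Let $g$ and $g^*$ be the tables of $B_1$ and $B^*$, and let $W$ be the view from which $B^*$ is drawn. If $B^*$ is never created, let $W$ be a dummy value and $g^*$ a fixed table. The variable $W$ takes at most $(2|\Sigma|+1)^N$ values, so $H(W)\le2^m$.

Let $p_x=\Pr[g(x)=g^*(x)]$. As $g^*$ is generated from $W$ and fresh randomness, Fano's inequality gives $H(g(x)\mid W)\le1+32(1-p_x)$. Hence
\[
31\cdot2^m\le H(g\mid W)\le\sum_x\big(33-32p_x\big),
\]
and the average of the $p_x$ is at most $1/16$. Nobody hears $A_3$ in Stage 1, so her index is uniform and independent of $(g,g^*)$. The two tables therefore agree at her index with probability at most $1/16$.

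The same argument applies to $B^{**}$ with the index of $A_4$, whom nobody hears in Stages 1 and 2. It also applies to the two possible twins of $A_1$. The total probability of an exception is at most $3/16+4/16<1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
Suppose that the simulation fails with probability at most $\phi$, for all inputs and all adversaries that make at most $E$ errors. Call a pair of personalities \emph{bad} in a wiring if its final cost is at most $E$ and one of its members does not output the transcript of $\Pi_m$ on the pair's inputs.

Fix a wiring and a pair. We claim that the pair is bad with probability at most $\phi$. Give the real parties uniform inputs. The adversary lets them play this pair, simulates all other personalities, and follows the wiring for as long as this takes at most $E$ errors. It can create twins, since this needs only a view.

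If the real party is to play a twin, it plays the original until the twin is created. At that moment the adversary draws a new input and coins, lets the new copy continue as the original, and gives the twin's role to the real party. The other personalities depend on the original only through its view. So, given this view and the inputs and coins of all the others, the original and the new copy are independent and identically distributed. Exchanging them does not change the joint distribution. This proves the claim.

Suppose now that the event of Lemma~\ref{lem:differ} occurs. In a winning wiring, one personality belongs to two pairs of cost at most $E$ whose correct transcripts differ. It has only one output, so one of these pairs is bad. Counting twins, there are at most six Alices and six Bobs. A union bound over wirings and pairs gives $1/2\le15\cdot36\,\phi$, so $\phi\ge1/1080$.
\end{proof}

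\end{document}
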